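\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}

\title{A short proof of the finiteness of $J$-null subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Liu proved that a $J$-nef pair of K\"ahler classes has only finitely many null subvarieties, and that all other subvarieties satisfy a uniform gap. We give a short proof of the full statement. The mass concentration step is replaced by one application of the Cauchy--Schwarz inequality, in the manner of Chiose and Popovici, followed by Hahn--Banach separation. The regularization step is reduced to one inequality and Fatou's lemma. The only results on the $J$-equation that we quote are two theorems of G.~Chen.
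\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$ with K\"ahler classes $\alpha,\beta$. A \emph{subvariety} is always closed, reduced, irreducible and of positive dimension. For a subvariety $V$ of dimension $p$ put
\[
J(V)=\int_V\bigl(c\,\alpha^p-p\,\beta\alpha^{p-1}\bigr),
\qquad c=\frac{n\,\beta\alpha^{n-1}}{\alpha^n}.
\]
The pair $(\alpha,\beta)$ is \emph{$J$-nef} if $J(V)\ge0$ for all $V\subsetneq X$. A subvariety $V\subsetneq X$ is \emph{null} if $J(V)=0$.

\begin{theorem}[Liu {\cite[Theorem 2]{Liu}}]\label{main}
If $(\alpha,\beta)$ is $J$-nef, then there are only finitely many null subvarieties. Moreover, there is $\delta>0$ such that every non-null subvariety $V\subsetneq X$ satisfies
\[
J(V)\ge\delta\int_V\beta^{\dim V}.
\]
\end{theorem}

For an arbitrary K\"ahler pair, put $r(V)=J(V)/\bigl((n-p)\int_V\alpha^p\bigr)$ and $\Gamma=\inf_{V\subsetneq X}r(V)$.

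\begin{corollary}[Liu {\cite[Theorem 3]{Liu}}]\label{cor}
If $\Gamma\le0$, then the set of subvarieties $V\subsetneq X$ with $r(V)=\Gamma$ is finite and nonempty. There is $\delta'>0$ such that all others satisfy $r(V)\ge\Gamma+\delta'$.
\end{corollary}

\subsection*{Previous work}
Khalid and Sj\"ostr\"om Dyrefelt \cite{KSD} predicted Theorem~\ref{main} and proved it under additional positivity assumptions. Sivaram and Sj\"ostr\"om Dyrefelt \cite{SSD} showed that all null subvarieties lie in one proper analytic set, and that there are finitely many null curves and divisors. See also \cite{Liu3} for threefolds and \cite{FZ} for divisors.

Liu \cite{Liu} proved the full theorem by induction over subvarieties $Z\subseteq X$. On a resolution $Y$ of $Z$ he constructs a current satisfying a strict cone condition, following Demailly--P\u{a}un \cite{DP} and Chen \cite{Chen}. This requires a degenerating family of equations on $Y\times Y$, a uniform bound for the mass on the diagonal, fibre integration, truncation of eigenvalues, and a K\"ahler current in a nef and big class. The current is then regularized and glued.

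Several related papers have appeared since. Fang and Ma \cite{FM} identify the union of the null subvarieties with the singular set of the weak solution, using Chen's mass concentration and Demailly's regularization. Liu \cite{LiuMin} proves a Lamari-type duality for the trace constraint, but still obtains strict subsolutions from the diagonal. Fu, Li, Zhang and Zhang \cite{FLZZ} prove numerical criteria for Hessian type equations. Following an idea of Tosatti, they concentrate mass on a closed set of measure zero, bound the singular part of a limit current from below, and apply convex duality. Finally, \cite{Hess} identifies the null locus with a non-K\"ahler locus for semistable Hessian type equations of positive mass; I know that paper only through its stated result.

\subsection*{What is new}
The statements above are Liu's, and we keep the induction over subvarieties of \cite{KSD,Liu}. The contribution is a simpler proof of the estimate that drives the induction.

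\begin{enumerate}
\item \emph{There is no mass concentration step.} Given a Gauduchon metric on $Y$, we solve one smooth equation on $Y$ whose right-hand side is built from that metric, and apply Cauchy--Schwarz (Lemma~\ref{CS}). This adapts the Monge--Amp\`ere argument of Chiose \cite{Chiose} and Popovici \cite{Pop}. We need no product manifold, no concentrating family of solutions, no Lebesgue decomposition, and no form of the Demailly--P\u{a}un theorem.
\item \emph{The gluing rests on the single inequality \eqref{compare}.} The gluing scheme comes from \cite{BK} and \cite[Section 4]{Chen}, and was applied to null subvarieties in \cite{SSD,Liu}. Here it needs only arbitrary charts and cutoff functions. Fatou's lemma removes the need for neighbourhoods of the Lelong set and for estimates uniform on compact sets.
\item \emph{The input is weaker.} Liu quotes Song's numerical criterion \cite{Song} and Theorem~\ref{B} below. We quote Chen's earlier uniform criterion and Theorem~\ref{B}. The non-uniform criterion for the $J$-equation on $X$ then follows (Remark~\ref{LS}).
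\end{enumerate}

No novelty is claimed for the separation argument in Lemma~\ref{HB}. It is Lamari's \cite{Lam}, and versions for convex constraints are in \cite{LiuMin,FLZZ}. The pointwise estimate \eqref{margin} also has an analogue in \cite{FLZZ}. We prove everything we use from these sources.

\section{Tools and the main estimate}

We omit most wedge signs and identify real $(1,1)$-forms with Hermitian forms. Let $h>0$ and $b\ge0$ be Hermitian forms on $\mathbb C^m$, $m\ge2$, and let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of $b$ relative to $h$. Put
\[
P_b(h)=\lambda_1+\dots+\lambda_{m-1}=\max_{\dim H=m-1}\tr_{h|_H}(b|_H).
\]
The second expression shows that $P_b(h)$ is convex and nonincreasing in $h$, and nondecreasing in $b$. Also $P_b(th)=P_b(h)/t$ for $t>0$. On any complex subspace $G$ of dimension $1\le p<m$,
\begin{equation}\label{restrict}
h^p-p\,b\,h^{p-1}=\bigl(1-\tr_{h|_G}(b|_G)\bigr)h^p\ge\bigl(1-P_b(h)\bigr)h^p .
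\end{equation}

We quote two theorems of Chen.

\begin{quoted}[{\cite[Theorem 1.1]{Chen}}]\label{A}
Let $X,\alpha,\beta,c$ be as in the introduction. Suppose there is $t>0$ such that $J(V)\ge t(n-p)\int_V\alpha^p$ for all subvarieties $V$, where $p=\dim V$. Then for every K\"ahler form $\chi\in\beta$ there is a K\"ahler form $\omega\in\alpha$ with $\tr_\omega\chi=c$.
\end{quoted}

\begin{quoted}[{\cite[Theorem 1.14]{Chen}}]\label{B}
Let $\chi,\omega_0$ be K\"ahler forms on a compact connected complex manifold of dimension $m\ge2$, with $P_\chi(\omega_0)<1$. Let $F$ be a smooth function such that
\[
F>-\frac1{2m},\qquad \int F\chi^m=\int\bigl(\omega_0^m-m\chi\omega_0^{m-1}\bigr)\ge0 .
\]
Then there is a K\"ahler form $\omega\in[\omega_0]$ with $\tr_\omega\chi+F\chi^m/\omega^m=1$ and $P_\chi(\omega)<1$.
\end{quoted}

Chen's proof of Theorem~\ref{A} does use mass concentration. We apply that theorem only where \cite{Liu} applies Song's theorem, to obtain smooth forms in the classes $(1+s)\alpha$. We use no estimate on these forms as $s\to0$.

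The other tools are classical: resolution of singularities, Remmert's proper mapping theorem, the $dd^c$-lemma, Stokes' formula on analytic sets, the regularized maximum, and Siu's theorem \cite{Siu}. The last says that if $\varphi$ is quasi-plurisubharmonic (quasi-psh) and $\tau>0$, then the set where the Lelong number $\nu(\varphi,\cdot)$ is at least $\tau$ is analytic.

Theorem~\ref{main} will follow quickly from the next estimate.

\begin{proposition}\label{key}
Let $(Y,\theta)$ be a compact connected K\"ahler manifold of dimension $m\ge2$. Let $a,b\ge0$ be smooth closed $(1,1)$-forms with $a<\theta$ and $\int_Yb^m>0$. Suppose that for every $s>0$ the class $[a+s\theta]$ contains a K\"ahler form $\omega_s$ with $\tr_{\omega_s}b<1$. Put
\[
\kappa=\frac1{2m}\int_Yb^m,\qquad
\eps=\min\Bigl\{\frac14,\ \frac{\kappa}{9m\int_Y\theta^m}\Bigr\}.
\]
Then there is an analytic set $E\subsetneq Y$ such that every subvariety $W\not\subset E$ of dimension $p<m$ satisfies
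\[
\int_W\bigl(a^p-p\,b\,a^{p-1}\bigr)\ge\eps^{p+1}\int_W\theta^p .
\]
\end{proposition}

Sections~\ref{sec:dual} and~\ref{sec:glue} prove this proposition and keep its notation.

\section{A strict subsolution by duality}\label{sec:dual}

For $x\in Y$ and $0<\eta<1$, consider the following set of Hermitian forms on $T_xY$:
\[
K_\eta(x)=\{h:\ h\ge\eta\,\theta(x),\ \ P_{b(x)}(h)\le1-\eta\}.
\]
It is closed, convex, and stable under adding semipositive forms. Let $\mathcal H$ be the set of smooth real $(1,1)$-forms $h$, \emph{not necessarily closed}, such that $h(x)\in K_{2\eps}(x)$ for all $x$. It is convex and contains all large multiples of $\theta$. Put $a_0=a-2\eps\theta$.

\begin{lemma}\label{CS}
For every smooth $(m-1,m-1)$-form $\Omega>0$ with $dd^c\Omega=0$, there is $h\in\mathcal H$ such that $\int h\wedge\Omega\le\int a_0\wedge\Omega$.
\end{lemma}

\begin{proof}
Scale $\Omega$ so that the volume form $\mu=\theta\wedge\Omega$ has mass $1$. Choose $0<s\le\eps$ with $a+s\theta\le\theta$. Then choose $t>0$ so small that the K\"ahler form $\chi=b+t\theta$ satisfies $\tr_{\omega_s}\chi<1$. Define $F$ by
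\[
F\chi^m=\bigl(\omega_s^m-m\chi\omega_s^{m-1}\bigr)
+\frac1{2m}\Bigl(\mu\int_Y\chi^m-\chi^m\Bigr).
\]
The first bracket is pointwise positive, and the second has integral zero. Hence $F$ satisfies the hypotheses of Theorem~\ref{B} with $\omega_0=\omega_s$. Since $\chi\ge b$, we also have $(1+F)\chi^m\ge\kappa\mu$.

Let $\omega\in[a+s\theta]$ be the solution, and let $\lambda_1\ge\dots\ge\lambda_m>0$ be the eigenvalues of $\chi$ relative to $\omega$. They are less than $1$ because $P_\chi(\omega)<1$. So $\lambda_m\ge\lambda_1\cdots\lambda_m=\chi^m/\omega^m$, and the equation gives
\begin{equation}\label{margin}
1-P_\chi(\omega)=\lambda_m+F\frac{\chi^m}{\omega^m}
\ge(1+F)\frac{\chi^m}{\omega^m}\ge\frac{\kappa\mu}{\omega^m}=:q .
\end{equation}
Thus $q$ is a smooth function with $0<q<1$ and $P_b((1-q)\omega)\le1$. Consequently
\[
h:=\frac{1-q}{1-2\eps}\,\omega+2\eps\theta\ \in\ \mathcal H .
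\]

It remains to show that removing $q\omega$ saves a definite amount. Let $\mu'=(\tr_\omega\theta)\,\omega^m=m\,\theta\,\omega^{m-1}$. Its mass is $m\int\theta(a+s\theta)^{m-1}\le m\int\theta^m$. From $\theta\le(\tr_\omega\theta)\,\omega$ we get $\omega\wedge\Omega\ge\mu/\tr_\omega\theta$. By Cauchy--Schwarz,
\[
\int q\,\omega\wedge\Omega\ \ge\ \kappa\int\frac{\mu}{\mu'}\,\mu
\ \ge\ \kappa\,\frac{(\int\mu)^2}{\int\mu'}\ \ge\ \frac{\kappa}{m\int\theta^m}\ \ge\ 9\eps .
\]
Since $dd^c\Omega=0$, we have $\int\omega\wedge\Omega=\int a\wedge\Omega+s\le1$. Using $(1-2\eps)^{-1}\le1+4\eps$, we conclude that
\[
\int h\wedge\Omega\le\int(1-q)\,\omega\wedge\Omega+6\eps
\le\int a\wedge\Omega+s-3\eps\le\int a_0\wedge\Omega .\qedhere
\]
\end{proof}

Fix a finite open cover $U_1,\dots,U_N$ of $Y$ such that each $\overline{U_i}$ lies in a coordinate chart. Write $B_i(x,r)$ for the balls of that chart. Fix a smooth radial kernel $k\ge0$ of integral $1$, supported in the unit ball of $\mathbb C^m$, and put $k_\rho(z)=\rho^{-2m}k(z/\rho)$. For $\varphi\in L^1(Y)$, let $\varphi_{i,\rho}$ be the convolution $\varphi*k_\rho$ computed in the $i$-th chart. For small $\rho$ it is defined and smooth near $\overline{U_i}$.

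\begin{lemma}\label{HB}
There is a quasi-psh function $\varphi\in L^1(Y)$ such that, for all small $\rho$ and all $i$,
\[
(a-\eps\theta+dd^c\varphi_{i,\rho})(x)\in K_\eps(x)\qquad\text{for all }x\in\overline{U_i}.
\]
\end{lemma}

\begin{proof}
We claim that $a_0$ lies in the closure of the convex set $\mathcal H+dd^cC^\infty(Y,\mathbb R)$ for the weak topology of currents. If not, the Hahn--Banach theorem gives a smooth real $(m-1,m-1)$-form $\Omega$ with
\[
\inf_{h\in\mathcal H,\ u\in C^\infty}\int(h+dd^cu)\wedge\Omega>\int a_0\wedge\Omega .
\]
Varying $u$ shows that $dd^c\Omega=0$. Adding semipositive forms to $h$ shows that $\Omega\ge0$. All $h\in\mathcal H$ are positive, so the strict inequality persists for $\Omega+t\theta^{m-1}$ with $t>0$ small. This contradicts Lemma~\ref{CS}.

So there is a net $h_\ell-dd^cu_\ell\to a_0$ with $h_\ell\in\mathcal H$. The masses $\int h_\ell\,\theta^{m-1}$ converge to $\int a_0\,\theta^{m-1}$. Hence a subnet of $(h_\ell)$ converges to a positive current $T$. The current $T-a_0=\lim dd^cu_\ell$ is closed and pairs to zero with all closed forms. By the $dd^c$-lemma, $T=a_0+dd^c\varphi$, and $\varphi$ is quasi-psh because $T\ge0$.

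Now work in the $i$-th chart and regard forms as matrices. If $\rho$ is small, then for all $x\in\overline{U_i}$ and $y\in B_i(x,\rho)$,
\[
\theta(x)\le2\theta(y),\qquad b(x)\le b(y)+\frac{\eps^2}{m}\,\theta(y).
\]
For $h\in K_{2\eps}(y)$ these give $h\ge\eps\theta(x)$ and $P_{b(x)}(h)\le1-2\eps+\eps/2$. Hence $K_{2\eps}(y)\subset K_\eps(x)$. Since $K_\eps(x)$ is closed and convex, it contains the averages $(h_\ell*k_\rho)(x)$ and their limit $(T*k_\rho)(x)$. Finally, $a_0*k_\rho\le a_0+\eps\theta$ on $\overline{U_i}$ for small $\rho$, so $a-\eps\theta+dd^c\varphi_{i,\rho}\ge T*k_\rho$ there.
\end{proof}

\section{Gluing}\label{sec:glue}

Choose $R>0$ such that the closed balls $\overline{B_i(x,R)}$, $x\in\overline{U_i}$, lie in the $i$-th chart for every $i$. Choose $A>0$ such that $\varphi+A|z|^2$ is psh near all these balls. Subtracting a constant from $\varphi$, we may assume that $\varphi\le-AR^2$.

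\begin{lemma}\label{cmp}
There is $C>0$ such that, for all small $\rho$ and all $i,j$,
\begin{equation}\label{compare}
\varphi_{j,\rho}\ge\Bigl(1+\frac{C}{|\log\rho|}\Bigr)\varphi_{i,\rho}-A\rho^2
\qquad\text{on }\overline{U_i}\cap\overline{U_j}.
\end{equation}
Moreover, $\varphi_{j,\rho}(x)/\log\rho\to\nu(\varphi,x)$ as $\rho\to0$, for each $x\in\overline{U_j}$.
\end{lemma}

\begin{proof}
Fix $L\ge3$ such that $B_i(x,\rho)\subset B_j(x,L\rho)$ for all $i,j$, all $x\in\overline{U_i}\cap\overline{U_j}$ and all small $\rho$. Given such an $x$, work in the $j$-th chart. The function $u(z)=\varphi(z)+A|z-x|^2$ is psh and nonpositive on $B_j(x,R)$. So $M(r)=\sup_{B_j(x,r)}u$ is nonpositive and convex in $\log r$, and $\nu(\varphi,x)=\lim_{r\to0}M(r)/\log r$.

The function $w=M(L\rho)-u$ is nonnegative and superharmonic on $B_j(x,L\rho)$. For $y\in B_j(x,\rho)$ we have $B_j(x,\rho)\subset B_j(y,2\rho)\subset B_j(x,L\rho)$. Hence, with $C_1$ depending only on $k$ and $m$,
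\[
(w*k_\rho)(x)\le\frac{C_1}{|B_j(y,2\rho)|}\int_{B_j(y,2\rho)}w\le C_1w(y).
\]
Take the infimum over $y$, and then use the convexity of $M$:
\[
M(L\rho)-(u*k_\rho)(x)\le C_1\bigl(M(L\rho)-M(\rho)\bigr)
\le C_1\log L\ \frac{M(R)-M(L\rho)}{\log R-\log(L\rho)}.
\]
Since $M(R)\le0$, the right side is at most $-CM(L\rho)/|\log\rho|$ for small $\rho$, where $C=2C_1\log L$. Therefore
\[
\varphi_{j,\rho}(x)\ge(u*k_\rho)(x)-A\rho^2\ge\Bigl(1+\frac C{|\log\rho|}\Bigr)M(L\rho)-A\rho^2 .
\]
On the other hand, $\varphi_{i,\rho}(x)$ is an average of values of $\varphi\le u$ on $B_j(x,L\rho)$, so $\varphi_{i,\rho}(x)\le M(L\rho)$. These two bounds give \eqref{compare}. With $i=j$ they give the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $\zeta_i\in C_c^\infty(U_i)$ such that the sets $\{\zeta_i=1\}$ cover $Y$. Choose $\sigma>0$ with $\sigma\,dd^c\zeta_i\ge-\eps\theta$ for all $i$. Put
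\[
\tau=\frac{\sigma}{4C},\qquad E=\{x\in Y:\ \nu(\varphi,x)\ge\tau\}.
\]
By Siu's theorem $E$ is analytic. It is proper because $\varphi=-\infty$ on $E$.

Fix $s>0$ and write $\omega_s=a+s\theta+dd^c\psi$ with $\psi$ smooth. For small $\rho$ define
\[
f_0=\psi+\tau\log\rho\quad\text{on }U_0:=Y,\qquad
f_i=\varphi_{i,\rho}+\sigma\zeta_i\quad\text{near }\overline{U_i}\quad(1\le i\le N).
\]
By Lemma~\ref{HB}, for $i\ge1$ the form $a+s\theta+dd^cf_i$ lies in $K_\eps$ at every point of $U_i$.

Let $\rmax$ be the regularized maximum \cite[Lemma I.5.18]{Dem} with all parameters equal to $\sigma/8$. It is smooth, symmetric, convex and nondecreasing, and it commutes with adding a constant to all entries. An entry that is at least $\sigma/4$ below another may be deleted. Set
\[
v_\rho(x)=\rmax\,\bigl(f_i(x):\ 0\le i\le N,\ x\in U_i\bigr).
\]

\emph{The function $v_\rho$ is smooth for small $\rho$.} Let $x\in\partial U_i$ with $i\ge1$, so that $f_i(x)=\varphi_{i,\rho}(x)$. Pick $j$ with $\zeta_j(x)=1$; then $x\in U_j$. If $f_i(x)\ge2\tau\log\rho$, then \eqref{compare} gives
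\[
f_j(x)-f_i(x)\ge\sigma-2C\tau-A\rho^2=\sigma/2-A\rho^2 .
\]
If $f_i(x)<2\tau\log\rho$, then
\[
f_0(x)-f_i(x)\ge\min_Y\psi+\tau|\log\rho| .
\]
Both right sides exceed $\sigma/4$ once $\rho$ is small, independently of $x$. By continuity, the entry $f_i$ may then be deleted near $x$. Hence near any point, $v_\rho$ is the regularized maximum of a fixed list of smooth functions.

\emph{The cone condition.} Put $\widetilde\omega_\rho=a+s\theta+dd^cv_\rho$. The first derivatives of $\rmax$ are nonnegative with sum $1$, and its Hessian is semipositive. So at each point $\widetilde\omega_\rho$ dominates a convex combination of the forms $a+s\theta+dd^cf_i$. It follows that $\widetilde\omega_\rho$ is K\"ahler and that $P_b(\widetilde\omega_\rho)\le1$ on $Y$.

Now let $x\notin E$, and pick $i\ge1$ with $x\in U_i$. By Lemma~\ref{cmp},
\[
f_i(x)-f_0(x)=\bigl(\tau-\nu(\varphi,x)+o(1)\bigr)|\log\rho|\longrightarrow+\infty .
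\]
So for all sufficiently small $\rho$, depending on $x$, the entry $f_0$ may be deleted near $x$. For these $\rho$ we have $\widetilde\omega_\rho(x)\in K_\eps(x)$.

\emph{Integration.} Let $W\not\subset E$ be a subvariety of dimension $p<m$. By \eqref{restrict}, the restriction of $\widetilde\omega_\rho^p-p\,b\,\widetilde\omega_\rho^{p-1}$ to $W_{\rm reg}$ is nonnegative. At each point of $W_{\rm reg}\setminus E$ it is at least $\eps^{p+1}\theta^p$ for all small $\rho$. Since $W$ is irreducible, $W\cap E$ has measure zero in $W$. Stokes' formula and Fatou's lemma, along a sequence $\rho\to0$, give
\[
\int_W\bigl((a+s\theta)^p-p\,b\,(a+s\theta)^{p-1}\bigr)
=\lim_{\rho\to0}\int_W\bigl(\widetilde\omega_\rho^p-p\,b\,\widetilde\omega_\rho^{p-1}\bigr)
\ge\eps^{p+1}\int_W\theta^p .
\]
Neither $E$ nor $\eps$ depends on $s$. Let $s\to0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
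Replacing $\beta$ by $\beta/c$, we may assume that $c=1$. Fix K\"ahler forms $a_X\in\alpha$ and $b_X\in\beta$.

\emph{Step 1: approximating forms.} For $t>0$, the pair $(\alpha,\beta+t\alpha)$ has constant $1+nt$. Its $J$-number on a subvariety $V$ of dimension $p$ is $J(V)+t(n-p)\int_V\alpha^p$. Since $J(V)\ge0$, Theorem~\ref{A} gives a K\"ahler form $\omega\in\alpha$ with $\tr_\omega(b_X+ta_X)=1+nt$. Given $s>0$, take $t=s/n$ and $\xi_s=(1+s)\omega$. Then $\xi_s\in(1+s)\alpha$ and $\tr_{\xi_s}b_X<1$.

\emph{Step 2: the estimate on a subvariety.} Let $Z\subseteq X$ be a subvariety of dimension $m\ge2$. Take a resolution $g:Y\to Z$ with $Y$ compact, connected and K\"ahler. It is an isomorphism over the complement of an analytic set $S\subsetneq Z$. Put $a=g^*a_X$ and $b=g^*b_X$, so that $\int_Yb^m=\int_Z\beta^m>0$. Choose a K\"ahler form $\theta>a+b$ on $Y$. Then
\[
\omega_s=g^*\xi_s+s(\theta-a)
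\]
is a K\"ahler form in $[a+s\theta]$. Since $\omega_s\ge g^*\xi_s$, the matrix $D$ of $dg$ in unitary frames for $\omega_s$ and $\xi_s$ has operator norm at most $1$. In these frames,
\[
\tr_{\omega_s}b=\tr(D^*b_XD)\le\tr_{\xi_s}b_X<1 .
\]
So Proposition~\ref{key} applies and gives $E\subsetneq Y$ and $0<\eps<1$. The set $E_Z=g(E)\cup S$ is analytic of dimension less than $m$. Let $V\subsetneq Z$ be a subvariety of dimension $p$ not contained in $E_Z$. Its strict transform $W$ is not contained in $E$ and maps bimeromorphically onto $V$. Hence
\begin{equation}\label{gap}
J(V)=\int_W\bigl(a^p-p\,b\,a^{p-1}\bigr)\ge\eps^{p+1}\int_W\theta^p\ge\eps^m\int_V\beta^p .
\end{equation}

\emph{Step 3: induction.} We claim that for every subvariety $Z\subseteq X$ there is $\delta_Z>0$ such that $J(V)\ge\delta_Z\int_V\beta^{\dim V}$ for all but finitely many subvarieties $V\subseteq Z$. If $\dim Z=1$, the only subvariety is $Z$ and there is nothing to prove. If $\dim Z\ge2$, then each $V\subsetneq Z$ either satisfies \eqref{gap} or lies in one of the finitely many positive-dimensional irreducible components of $E_Z$. These have smaller dimension than $Z$, so the claim follows by induction.

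Take $Z=X$. Every null subvariety is among the finitely many exceptions. The non-null exceptions $V\subsetneq X$ have $J(V)>0$, so they too satisfy the inequality after $\delta_X$ is decreased.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We shift the class as in \cite{KSD,SSD,Liu}. Choose $\Lambda>1$ such that $\Lambda\alpha-\beta$ and $\Lambda\beta-\alpha$ are K\"ahler. Then $r(V)\ge-n\Lambda$, so $\Gamma$ is finite. As $\Gamma\le0$, the class $\beta_0=\beta-\Gamma\alpha$ is K\"ahler. The pair $(\alpha,\beta_0)$ has constant $c-n\Gamma$, and its $J$-number on $V\subsetneq X$ is
\[
(n-p)\bigl(r(V)-\Gamma\bigr)\int_V\alpha^p\ge0 .
\]
By Theorem~\ref{main}, only finitely many $V$ have $r(V)=\Gamma$, and all others satisfy
\[
r(V)-\Gamma\ge\frac{\delta\int_V\beta_0^p}{(n-p)\int_V\alpha^p}\ge\frac{\delta}{n\Lambda^{n}}=:\delta'.
\]
This gap also forces the infimum $\Gamma$ to be attained.
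\end{proof}

\begin{remark}\label{LS}
Suppose that $J(V)>0$ for all $V\subsetneq X$. Then the gap in Theorem~\ref{main} implies the hypothesis of Theorem~\ref{A}, so the $J$-equation is solvable. Our argument thus also derives the non-uniform criterion on compact K\"ahler manifolds from Chen's two theorems. That criterion is due to Datar--Pingali \cite{DaPi} in the projective case and to Song \cite{Song} in general.
\end{remark}

\end{document}
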